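\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Eq}{\mathsf E}\newcommand{\Pq}{\mathsf P}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbf 1}\newcommand{\G}{\mathcal G}\newcommand{\F}{\mathcal F}
\newcommand{\om}{\omega}\newcommand{\si}{\sigma}\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\MIX}[1]{{\rm (MIX$_{#1}$)}}

\begin{document}
\title[Quenched excursions]{Quenched excursions of excited random walks in mixing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

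\begin{abstract}
For excited random walks on $\Z$ with bounded i.i.d.\ cookie stacks, the averaged tails of the depth and the duration of a finite excursion are known as functions of the drift parameter $\delta$. We prove that these asymptotics hold in almost every environment, with a random constant, and we replace independence by strong mixing. For every $\delta\ne1$ the mixing rates are optimal. The averaged result holds if $\sum n^{|\delta-1|-1}\al(n)<\infty$, and the quenched one if $\sum n^{(\delta-1)^+-1}\al(n)<\infty$. For $\delta=1$ it suffices that $\al(n)$ decays faster than every power of $1/\ln n$. If $\sum n\al(n)<\infty$, the threshold for both quenched and averaged strong transience is $|\delta|=3$.
\end{abstract}
\maketitle

\section{Introduction}
A transient walk is strongly transient if its return time, given that it is finite, has a finite mean. In a random medium the answer may depend on whether the medium is frozen or averaged out. Peterson \cite{Pet15} showed that it does for one-dimensional random walk in random environment. For excited random walks (ERWs) in i.i.d.\ environments, Kosygina and Zerner \cite{KZ14} settled the averaged question by finding the tails of finite excursions. Here we find these tails in a fixed typical environment and determine how much spatial dependence they tolerate.

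A cookie environment is an element $\om$ of $[0,1]^{\Z\times\N}$. Under the \emph{quenched} measure $P_{x,\om}$ the ERW $(X_n)_{n\ge0}$ starts at $x$. On its $i$-th visit to $z$ it steps to $z+1$ with probability $\om(z,i)$, and otherwise to $z-1$. The environment has law $\PP$, and $P_x:=\EE[P_{x,\om}[\cdot]]$ is the \emph{averaged} measure. We always assume the following, for some $M\in\N$.
\begin{gather*}
\text{The stacks $\om(z,\cdot)$, $z\in\Z$, form a stationary ergodic sequence.}\tag{SE}\\
\PP[\forall i:\om(0,i)>0]>0\quad\text{and}\quad\PP[\forall i:\om(0,i)<1]>0.\tag{WEL}\\
\text{$\PP$-a.s.\ $\om(0,i)=1/2$ for all $i>M$.}\tag{BD$_M$}
\end{gather*}
Put
\[\delta_z:=\sum_{i=1}^M(2\om(z,i)-1),\qquad\delta:=\EE[\delta_0],\qquad\ga:=|\delta-1|.\]
Let $T_k:=\inf\{n\ge0:X_n=k\}$ and $R:=\inf\{n\ge1:X_n=X_0\}$. Set $w(x):=x^\ga$ if $\delta\neq1$ and $w(x):=\ln x$ if $\delta=1$. For i.i.d.\ stacks the following is known.
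\begin{itemize}
\item The walk is transient iff $|\delta|>1$ and ballistic iff $|\delta|>2$, see \cite{KZ08} and the survey \cite{KZ13}.
\item The sequences $w(n)P_1[T_n<T_0<\infty]$, $w(\sqrt n)P_1[n<T_0<\infty]$ and, for $\delta\ge0$, $w(\sqrt n)P_0[n<R<\infty]$ have positive finite limits. This is \cite[Th.~1.1]{KZ14} for $\delta\ne1$ and is due to Dolgopyat and Kosygina \cite{DK15} for $\delta=1$.
\item Consequently, $E_0[R,R<\infty]<\infty$ iff $|\delta|>3$ \cite[Cor.~1.2]{KZ14}.
\end{itemize}
Kosygina and Peterson \cite{KP17} proved averaged tail asymptotics for the branching-like processes attached to i.i.d.\ infinite Markovian stacks. Travers \cite{Tra18} extended the transience and speed criteria and the limit laws to a class of spatially Markovian environments. We are not aware of earlier results on quenched excursion tails in random environments with $M\ge2$.

Let $\al(n)$ be the supremum of $|\PP[A\cap B]-\PP[A]\PP[B]|$ over events $A$ determined by the stacks at sites $\le0$ and $B$ determined by those at sites $\ge n$. For $\beta\ge0$ consider the conditions
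\begin{gather*}
\sum_{n\ge1}n^{\beta-1}\al(n)<\infty,\tag{MIX$_\beta$}\\
\al(n)=O((\ln n)^{-A})\quad\text{for every }A>0.\tag{MIX$_{\log}$}
\end{gather*}
For $\beta>0$ we have \MIX{\beta} $\Rightarrow$ \MIX{\log} $\Rightarrow$ \MIX{0}. The event
\[\Omega_+:=\{\om:\ P_{1,\om}[T_n<T_0]>0\text{ for all }n\ge1\}\]
has positive probability by (WEL). It has probability one if all cookies lie in $(0,1)$. Finally, let
\[\kappa_\ga:=\frac{\Gamma(1+\ga)}{2^{\ga/2}\,\Gamma(1+\ga/2)},\qquad\hat\om(z,i):=1-\om(-z,i).\]

\begin{theorem}\label{main}{\bf (Excursion depth, duration, and return time)}

{\rm(a)} Assume \MIX{(\delta-1)^+} if $\delta\ne1$, and \MIX{\log} if $\delta=1$. There is a finite random variable $\Theta$, a.s.\ positive on $\Omega_+$, such that for $\PP$-a.e.\ $\om$,
\begin{align}
\lim_{n\to\infty}w(n)\,P_{1,\om}[T_n<T_0<\infty]&=\Theta(\om),\label{depth}\\
\lim_{n\to\infty}w(\sqrt n)\,P_{1,\om}[n<T_0<\infty]&=\kappa_\ga\Theta(\om).\label{dur}
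\end{align}
If $\delta\ge0$ then also
\begin{equation}\label{ret}
w(\sqrt n)\,P_{0,\om}[n<R<\infty]\to\kappa_\ga\big(\om(0,1)\Theta(\om)+\I_{\delta=0}\,\hat\om(0,1)\Theta(\hat\om)\big).
\end{equation}

{\rm(b)} Assume \MIX{|\delta-1|} if $\delta\ne1$, and \MIX{\log} if $\delta=1$. Then these limits hold in $L^1(\PP)$ as well.
\end{theorem}
The return time for $\delta<0$ is covered by reflection. For i.i.d.\ stacks $\al\equiv0$, and taking expectations recovers the asymptotics from \cite{KZ14,DK15} quoted above.

\begin{cor}\label{st}{\bf (Strong transience)} Assume \MIX{2}. If $|\delta|>3$ then $E_0[R,R<\infty]<\infty$, and hence $E_{0,\om}[R,R<\infty]<\infty$ a.s. If $|\delta|\le3$ and all cookies lie in $(0,1)$, then $E_{0,\om}[R,R<\infty]=\infty$ a.s.
\end{cor}

For $\delta\ne1$, no slower mixing rate suffices in either part of Theorem \ref{main}. The same is true of the averaged statement in Corollary \ref{st}.

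\begin{theorem}\label{opt}{\bf (Optimality)} Let $a(n)\downarrow0$ and $\sum_n n^{\beta-1}a(n)=\infty$. In each of the following cases there is a law $\PP$ with parameter $\delta$, cookies in $[1/4,3/4]$ and $\al(n)\le a(n)$, satisfying {\rm(SE)} and {\rm(BD$_M$)} for some $M$, which has the stated property.
\begin{itemize}
\item[(i)] $\delta<1$, $\beta=0$: $\ n^\ga P_{1,\om}[T_n<T_0]\to0$ in probability.
\item[(ii)] $\delta<1$, $\beta=\ga$: $\ n^\ga P_1[T_n<T_0<\infty]\to\infty$.
\item[(iii)] $\delta>1$, $\beta=\ga$: $\ n^\ga P_{1,\om}[T_n<T_0<\infty]\to\infty$ a.s.
\item[(iv)] $\delta>3$, $\beta=2$: $\ E_0[R,R<\infty]=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{erg}{\bf (No mixing)} For $\delta<1$ the exponent in (\ref{depth}) needs only ergodicity. We show in Section \ref{surv} that $P_{1,\om}[T_n<T_0]=n^{\delta-1+o(1)}$ a.s.\ on $\Omega_+$.
\end{remark}

\begin{problem}We do not obtain an optimal condition for $\delta=1$. Does \MIX{0} suffice there?
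\end{problem}

We use the branching processes (BPs) attached to ERWs in \cite{BS08a,KZ08}. In a fixed environment they are inhomogeneous in time, and in a dependent environment averaging destroys their Markov property. So the gambler's ruin estimates of \cite{KZ14} are not available. We replace them by a uniform estimate for the generating function of a dual process, valid above a random scale whose moments are controlled by $\al$. This gives the case $\delta<1$. Read in the opposite direction, the same estimate is a local limit theorem for the BP restarted at $0$, from which we derive the cases $\delta\ge1$.

Several ingredients have precedents. The duality is that of Siegmund \cite{Sie76}, and a related one is used for ERWs in \cite{ABO16}. Generating functions of these BPs were studied in \cite{BS08a,BS08b}. For harmonic functions of homogeneous near-critical chains see \cite{DKW}. Series like \MIX{\beta} appear in Berbee's rates in the strong law \cite{Ber87}. Counterexamples built from long atypical stretches of cookies go back to \cite{MPV06}.

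Section \ref{dual} sets up the duality, and Section \ref{surv} contains the basic estimate. Section \ref{zeros} studies the restarted process. Sections \ref{noncrit} and \ref{crit} give the tails of the BP, Section \ref{proof} translates them back to the walk, and Section \ref{ex} proves Theorem \ref{opt}. Two auxiliary lemmas are in the Appendix.

{\bf Notation.} Let $\D:=\{1,2,4,\dots\}$, $q_t:=1-1/t$ and $\al(x):=\al(\lceil x\rceil)$. Note that $e^{-2/t}\le q_t\le e^{-1/t}$ for $t\ge2$. The shift is $(\theta\om)(z,\cdot)=\om(z+1,\cdot)$. Intervals of sites are subsets of $\Z$, and $\G_a$ is a Gamma$(a,1)$ variable. Constants $c,C\in(0,\infty)$ may depend on $\PP$ and change from line to line.

\section{Excursions, branching processes, and duality}\label{dual}
Given $\om$, toss independent coins, the $i$-th coin at $z$ being a success with probability $\om(z,i)$. We write $\Pq,\Eq$ for their law and expectation, \emph{suppressing the dependence on $\om$}. Let $S_z(x)$ be the number of successes at $z$ before the $x$-th failure, and $F_z(x)$ the number of failures before the $x$-th success, with $S_z(0)=F_z(0)=0$. The \emph{forward BP} $V$ and the \emph{restarted BP} $U$ are given by
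\[V_k=S_k(V_{k-1}),\qquad U_k=S_k(U_{k-1}\vee1).\]
Under $\Pq_{j,y}$ both start from $y$ at time $j$. They agree up to $\si:=\inf\{k\ge j:V_k=0\}$.

If the walk from $1$ uses the same coins and $V_0=1$, then pathwise $\{T_0<\infty\}=\{\si<\infty\}$, and on this event
\begin{equation}\label{code}
\max_{n<T_0}X_n=\si,\qquad T_0=2\sum_{k\ge0}V_k-1.
\end{equation}
See \cite[Sections 2 and 6]{KZ14}.

We treat two systems of nondecreasing random maps of $\N_0$ simultaneously:
\begin{align*}
(+)\quad&A_k(x)=S_k(x),&&B_k(y)=F_k(y+1),&&b_k=1-\delta_k;\\
(-)\quad&A_k(x)=(F_{1-k}(x)+1)\I_{F_{1-k}(x)\ge1},&&B_k(y)=S_{1-k}(y\vee1),&&b_k=\delta_{1-k}.
\end{align*}
Put $b:=\EE[b_0]$. For $x,y\ge1$ we have $S_z(x)\ge y$ iff $F_z(y)<x$. Hence in both systems $A_k(x)>y$ iff $B_k(y)<x$, for all $x,y\ge0$. For $j\le n$ let
\[W^{j,x}_n:=A_n\circ\dots\circ A_{j+1}(x),\qquad Z^{n,y}_j:=B_{j+1}\circ\dots\circ B_n(y).\]
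Iterating the equivalence gives
\begin{equation}\label{H}
H_{j,n}(x,y):=\Pq[W_n^{j,x}>y]=\Pq[Z_j^{n,y}<x].
\end{equation}
In system $(+)$ the process $W$ is $V$. In system $(-)$ the variable $Z_0^{n,y}$ is $U_0$ under $\Pq_{-n,y}$.

Below, ``geometric'' refers to the law with weights $2^{-i-1}$, $i\ge0$, and ``unbounded'' to the support under $\Pq$. Both systems have the following properties.
\begin{itemize}
\item[(P1)] For $y\ge M$, $B_k(y)$ is the sum of $B_k(M)$ and $y-M$ geometric variables, all independent. Also $\Eq[B_k(M)]=M+b_k$.
\item[(P2)] $A_k(x)$ and $B_k(x)$ are stochastically dominated by $M+1$ plus a sum of $x+1$ independent geometric variables.
\item[(P3)] A.s., $A_k(1)$ is unbounded for infinitely many $k$ of either sign, and so is $B_k(0)$. For $x>M$, $A_k(x)$ is always unbounded.
\end{itemize}
The first two hold because all coins after the $M$-th are fair, the mean being computed by optional stopping. The third follows from (WEL) and (SE).

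Let $\bar q_s:=1+1/s$. By (P2), $\Eq[\bar q_{s+1}^{A_k(x)}]\le\bar q_s^{\,x+M+2}$ for $s\ge1$. So $\bar q_{r+i}^{\,W_{j+i}}\,\bar q_r^{-(M+2)i}$, $i\ge0$, is a supermartingale for each $r\in\N$, and
\begin{equation}\label{up}
\Pq\Big[\max_{0\le i\le r}W^{j,x}_{j+i}\ge z\Big]\le Ce^{x/r-z/(3r)}.
\end{equation}
The same holds for $Z^{n,x}_{n-i}$. By (\ref{H}) for system $(+)$ this implies
\begin{equation}\label{down}
\Pq_{j,x}[\si\le j+r]\le Ce^{-x/(3r)}.
\end{equation}

\section{Survival probabilities in a fixed environment}\label{surv}
In this section we consider either system and assume $b>0$.

For $t\ge2$ put $g_k(t):=\Eq[q_t^{B_k(M)}]/q_{t+1}^M$. The geometric generating function maps $q_t$ to $q_{t+1}$. Thus (P1) and (P2) give, uniformly in $\om$,
\[\ln g_k(t)=-\frac{b_k}t+O(t^{-2}),\qquad\big|\Eq[q_t^{B_k(y)}]-g_k(t)q_{t+1}^y\big|\le\frac Ct\I_{y<M}.\]
Given $j\le n$, $y\ge0$ and $t\ge2$, define for $j\le k\le n$
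\[t_k:=t+k-j,\qquad\Pi_k:=\prod_{i=j+1}^kg_i(t_{i-1}),\qquad m_k:=\Pi_k\,\Eq\big[q_{t_k}^{Z_k^{n,y}}\big].\]
Then $m_n=\Pi_nq_{t_n}^y$, and
\begin{gather}
|m_{k-1}-m_k|\le C\,\Pi_k\,t_k^{-1}H_{k,n}(M,y),\label{step}\\
H_{j,n}(x,y)\le e^2m_j\quad\text{for }x\le t.\label{Hm}
\end{gather}
To control the error in (\ref{step}) we need a crude bound on
\[f_k(r):=H_{k,k+r}(M,0),\qquad\bar f(r):=\EE[f_0(r)].\]

\begin{lemma}\label{crude}
We have $\bar f(r)\to0$. Moreover, $\bar f(r)\le C(r^{-\eta}+\al(r^\eta))$ for some $\eta>0$.
\end{lemma}
\begin{proof}
We first show that for a.e.\ $\om$, every $n$ and all large $y$, the time $\tau$ which the chain $\xi_i:=Z^{n,y}_{n-i}$ needs to drop below $M$ has infinite mean. By (P1),
\[\Eq[\xi_{i\wedge\tau}]=y+\Eq\Big[\sum_{0\le l<i\wedge\tau}b_{n-l}\Big].\]
Since $b>0$, the partial sums are bounded below, so this is at least $2M$ for large $y$. Hence $\Eq[\xi_i,\tau>i]\ge M$. If $\Eq[\tau]<\infty$, then $\Eq[\xi_{i\wedge\tau}]$ is bounded in $i$, and (P1) gives $\Eq[\xi^2_{i\wedge\tau}]=O(i)$. By Cauchy--Schwarz, $\liminf_i i\,\Pq[\tau>i]>0$, a contradiction.

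The increasing limits $Z_k:=\lim_nZ_k^{n,0}\le\infty$ satisfy $Z_{k-1}=B_k(Z_k)$ and are stationary under the averaged measure. Let $\tau_k:=\inf\{i\ge1:Z_{k-i}<M\}$. By Kac's lemma $\EE\,\Eq[\tau_k,Z_k<M]\le1$. Choose $i\le0$ with $B_i(0)$ unbounded. If $\Pq[Z_0<M]>0$, then by the first paragraph
\[\infty=\Eq[\tau_{i-1},Z_0<M,Z_{i-1}\ge M]\le\sum_{k=i}^0\Eq[\tau_k,Z_k<M].\]
So $\lim_rf_0(r)=\Pq[Z_0<M]=0$ a.s., which is the first claim.

For the second claim fix a large integer $\rho$, and then $r_0$ with $\bar f(r_0)\le1/(2\rho^2)$. Call $r\ge\rho r_0^2$ \emph{good} if
\[\Big|\sum_{k\in I}(b_k-b)\Big|\le r\ \text{ for all intervals }I\subset(r,\rho r],\qquad\sum_{r<k\le\rho r}f_k(r_0)\le r/\rho.\]
By Lemma \ref{mix}, $r$ fails to be good with probability $O(r^{-1/4}+\al(\sqrt r))$.

Let $r$ be good and $x\ge1$, and take $j=r$, $n=\rho r$, $y=0$, $t=x+r$. Summation by parts gives $\Pi_k\le C(t/t_k)^b$. Also $H_{k,n}(M,0)\le f_k(r_0)+\I_{k>n-r_0}$. Hence (\ref{step}) and (\ref{Hm}) yield, with $C$ independent of $\rho$,
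\[H_{r,\rho r}(x,0)\le C\big((t/t_n)^b+1/\rho\big)\le C(1+x/r)\rho^{-(b\wedge1)}.\]
Put $\phi_r(x):=(4(M+2)+x/r)\I_{x>0}$. By (P2), for every $r$,
\[\Eq[\phi_{\rho r}(W^{r,x}_{\rho r})]\le4(M+2)H_{r,\rho r}(x,0)+\frac x{\rho r}+M+2.\]
This is always at most $2\phi_r(x)$. It is at most $\phi_r(x)/2$ if $r$ is good and $\rho$ was chosen large enough.

By Markov's inequality, outside an event of probability $O(\rho^{-m/4}+\al(\rho^{m/2}))$, at most $m/4$ of the scales $\rho^m,\dots,\rho^{2m-1}$ are not good. Since $\Eq[\phi_r(W^{0,M}_r)]\le C$ for all $r$, we then have $f_0(\rho^{2m})\le C2^{-m/2}$. Monotonicity of $\bar f$ finishes the proof.
\end{proof}

For $Q\in\D$ let $\Delta(Q):=\Delta_1(Q)+\Delta_2(Q)$, where
\[\Delta_1(Q):=\frac1Q\max_{I\subset[-Q,Q]}\Big|\sum_{k\in I}(b_k-b)\Big|,\qquad
\Delta_2(Q):=\frac1Q\sum_{|k|\le Q}f_k(\lfloor\sqrt Q\rfloor)+\frac1{\sqrt Q}\]
and $I$ ranges over intervals. By the ergodic theorem, Lemma \ref{crude} and monotonicity of $f_k$, a.s.\ $\Delta(Q)\to0$. Sums and suprema over $Q$ are always over $\D$.

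\begin{prop}\label{gf}{\bf (Generating functions)}
For each $L\ge1$ there is $C_L$ with the following property. If $t\ge2$, $|j|\le Lt$ and $C_L\sup_{Q\ge t}\Delta(Q)\le1$, then for all $n\ge j$ and $y\ge0$,
\[\bigg|\ln\frac{\Eq\big[q_t^{Z_j^{n,y}}\big]}{(t/t_n)^b\,q_{t_n}^y}\bigg|\le C_L\sum_{t\le Q\le2Lt_n}\Delta(Q),\qquad t_n=t+n-j.\]
\end{prop}
\begin{proof}
Constants here may depend on $L$. Since $\Delta_2(Q)\ge Q^{-1/2}$, a large $C_L$ forces $t$ to be large. For $j<k\le n$ let $Q_k$ be the least element of $\D$ with $Q_k\ge Lt_k$. Then $|k|\le Q_k$. Put $r_k:=\lfloor\sqrt{Q_k}\rfloor$ and $k':=(k+r_k)\wedge n$.

We have $H_{k,n}(M,y)=\Eq[H_{k,k'}(M,Z^{n,y}_{k'})]$, and
\[H_{k,k'}(M,z)\le C\big(f_k(r_k)+\I_{k+r_k>n}+t_k^{-1}\big)q_{t_k}^z.\]
Indeed, for $z\le t_k$ use $H_{k,k'}(M,z)\le H_{k,k'}(M,0)$, and for $z>t_k$ use (\ref{up}) with $r=r_k$. As $\Pi_k\le C\Pi_{k'}$ and $q_{t_k}\le q_{t_{k'}}$, (\ref{step}) becomes
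\[|m_{k-1}-m_k|\le e_km_{k'},\qquad\text{where }e_k\ge0,\quad\sum_{k:\,Q_k=Q}e_k\le C\Delta_2(Q).\]
Choose $C_L$ so that the last sums are at most $1/20$.

We claim that $m_{k'}\le2m_k$, which is trivial for $k=n$. Suppose it holds for all $i>k$. Then $|m_{i-1}/m_i-1|\le2e_i$ for these $i$. Since $Q_i$ takes at most two values on $(k,k']$, we get $m_k/m_{k'}\ge1-4/20$. This proves the claim by downward induction. Therefore
\begin{equation}\label{ratio}
|\ln(m_j/m_n)|\le4\sum_ke_k\le C\sum_{t\le Q\le2Lt_n}\Delta_2(Q).
\end{equation}
So far only the smallness of $\Delta_2$ has been used. Finally, summation by parts on each block $\{k:Q_k=Q\}$ gives
\[\ln\Pi_n=-b\ln(t_n/t)+O\Big(\frac1t+\sum_{t\le Q\le2Lt_n}\Delta_1(Q)\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Remark \ref{erg}]
Use system $(+)$. For fixed $k$ and large fixed $t$, Proposition \ref{gf} gives $\Eq[q_t^{Z}]=n^{-\ga+o(1)}$ for $Z=Z_k^{n,0}$. With $k=0$ this is the upper bound. On $\Omega_+$, (P3) provides $k$ with $\Pq_{0,1}[V_{k-1}>M]>0$, and then $\inf_x2^x\Pq_{0,1}[V_k\ge x]>0$. For $x=\lceil\eta\ln n\rceil$,
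\[H_{k,n}(x,0)\ge\Eq[q_t^Z]-e^{-x/(2t)}\Eq[q_{2t}^Z]=n^{-\ga+o(1)}.\]
Multiply the two bounds and let $\eta\searrow0$. Since $\si<\infty$ a.s., (\ref{code}) applies.
\end{proof}

Define
\[\eps(t):=\sum_{Q\ge t}\Delta(Q),\qquad N:=\inf\{t\in\D:\ t\ge2,\ C_1\eps(t)\le1\}.\]
By Proposition \ref{gf}, for $t\ge N$ and $n,y\ge0$,
\begin{equation}\label{Nb}
\Eq\big[q_t^{Z_0^{n,y}}\big]\le e\Big(\frac t{t+n}\Big)^be^{-y/(t+n)}\le C\Big(\frac t{t+n+y}\Big)^b.
\end{equation}

\begin{lemma}\label{mom}
Under \MIX{0}, a.s.\ $\eps(t)\to0$ and $N<\infty$. Under \MIX{\log}, $\EE[\eps(t)]$ and $\PP[N>t]$ are $O((\ln t)^{-A})$ for every $A$. Under \MIX{\beta} with $\beta>0$, $\EE[N^\beta]<\infty$.
\end{lemma}
\begin{proof}
Lemmas \ref{crude} and \ref{mix} give $\EE[\Delta(Q)]\le C(Q^{-\eta}+\al(Q^\eta))$ for some $\eta>0$. This implies the first two statements.

For the third, write $\Delta(Q)\le3\bar f(\lfloor\sqrt Q\rfloor)+Q^{-1/2}+\Delta'(Q)$, where $\Delta'(Q)$ collects the absolute values of the two centered averages. The deterministic terms are summable over $\D$. Fix $p>4\beta+2$. The sequence $x_r:=(r^\beta\al(r))^{1/p}$ belongs to $\ell^p(\D)$, and by Lemma \ref{mix}
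\[Q^{\beta/p}\|\Delta'(Q)\|_p\le CQ^{\beta/p-1/4}+C\sum_{r\in\D,\,r\le Q}(r/Q)^{1/2-\beta/p}x_r.\]
Convolution with a summable geometric sequence preserves $\ell^p$. So the left side belongs to $\ell^p(\D)$, and hence so does $t^{\beta/p}\sum_{Q\ge t}\|\Delta'(Q)\|_p$. For large $t\in\D$, Markov's inequality gives $\PP[N>t]\le C(\sum_{Q\ge t}\|\Delta'(Q)\|_p)^p$. Thus $\sum_{t\in\D}t^\beta\PP[N>t]<\infty$.
\end{proof}

\begin{theorem}\label{yag}{\bf (Exact asymptotics)}
Assume $b>0$ and \MIX{0}. A.s.\ the finite limits $h_j(x):=\lim_nn^bH_{j,n}(x,0)$ exist for all $j,x\ge0$, and
\begin{gather}
h_j(x)=\Eq[h_k(W_k^{j,x})]\quad(k\ge j),\qquad k^{-b}h_k(k)\to1/\Gamma(1+b),\label{harm}\\
(n+y)^b\,\big|H_{0,n}(1,y)-h_0(1)n^{-b}e^{-y/n}\big|\to0\quad\text{as }n+y\to\infty,\ n\ge1.\label{llt}
\end{gather}
Moreover, $h_0(1)>0$ a.s.\ on $\{\forall n:H_{0,n}(1,0)>0\}$, an event of positive probability.
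\end{theorem}
\begin{proof}
Fix $\om$ with $\eps(t)\to0$. Take a sequence of pairs $(n,y)$ with $n\to\infty$ and $y/n$ bounded. By (\ref{Hm}) and Proposition \ref{gf} with $t=x+k+N$,
\[n^be^{y/n}H_{k,n}(x,y)=O\big((x+k+N)^b\big)\quad\text{uniformly in }x\ge0,\ 0\le k\le n.\]
Along a subsequence the left side converges for all $k,x$. For the moment call the limit $h_k(x)$. It obeys the same bound, is nondecreasing in $x$, and vanishes at $0$. By dominated convergence it satisfies the first identity in (\ref{harm}).

Given $\la>0$, define $t\sim k/\la$ by $q_t=e^{-\la/k}$. Dominated convergence and Proposition \ref{gf} give, as $k\to\infty$,
\[\sum_{z\ge0}e^{-\la z/k}\big(h_k(z+1)-h_k(z)\big)=\lim n^be^{y/n}\Eq\big[q_t^{Z_k^{n,y}}\big]\sim(k/\la)^b.\]
By the continuity theorem for Laplace transforms of measures \cite[XIII.1]{Fel71} and monotonicity,
\[k^{-b}h_k(\lfloor kv\rfloor)\to v^b/\Gamma(1+b)\quad\text{locally uniformly in }v\in[0,\infty).\]
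For fixed $j,x$, Proposition \ref{gf} also gives $H_{j,k}(x,z)=O(k^{-b}e^{-z/(2k)})$, uniformly in $z\ge0$ and large $k$. Inserting these facts into the first identity in (\ref{harm}) yields
\[h_j(x)=\lim_{k\to\infty}\Eq[(W_k^{j,x})^b]/\Gamma(1+b).\]
The right side does not depend on the sequence $(n,y)$. This proves the existence of the limits, (\ref{harm}), and (\ref{llt}) for bounded $y/n$. If $y/n\to\infty$, both terms in (\ref{llt}) are $o((n+y)^{-b})$, by (\ref{Nb}).

Suppose $H_{0,n}(1,0)>0$ for all $n$. Choose a large $k$ with $A_k(1)$ unbounded. Then $h_0(1)\ge\Pq[W_k^{0,1}\ge k]\,h_k(k)>0$. By (P3) the supposition holds whenever $A_1(1)$ is unbounded.
\end{proof}

\section{Zeros of the restarted branching process}\label{zeros}
Assume $\delta\ge1$ and \MIX{0}. We use system $(-)$, for which $b=\delta$. Put $N_z:=N\circ\theta^z$ and $\Theta^-_z:=h_0(1)\circ\theta^z$. Since $\Pq_{z-n,y}[U_z=0]=H_{0,n}(1,y)\circ\theta^z$, (\ref{llt}) is a local limit theorem for $U$. Also, (\ref{Nb}) reads
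\begin{equation}\label{Ub}
\Eq_{j,y}[q_t^{U_m}]\le C\Big(\frac t{t+m-j+y}\Big)^\delta,\qquad t\ge N_m,\ j\le m.
\end{equation}

Call an interval $(z-r,z]$ with $r\in\D$ \emph{regular} if $N_{z-r}\le r$. For such an interval and $j<z$,
\begin{equation}\label{hit}
\Pq_{j,y}\big[U\text{ has a zero in }(z-r,z]\cap(j,\infty)\big]\le C\Big(\frac r{r+z-j+y}\Big)^\delta.
\end{equation}
Indeed, let $m=(z-r)\vee j$. By (\ref{down}) the left side is at most $C\Eq_{j,y}[q_{6r}^{U_m}]$. If $m=z-r$ apply (\ref{Ub}). Otherwise use $U_m=y$ and $z-j\le r$.

Let $D_K$ be the union of the regular intervals of length at most $K$. These sets are stationary, $D_1=\emptyset$, and $D_K\uparrow\Z$. Let $\chi_r(z)$ indicate that $(z-r,z]$ is regular but one of its two halves is not. For $r\in\D$, $r\ge2$, we have
\begin{equation}\label{chi}\EE[\chi_r(z)]\le2\PP[N\ge r].\end{equation}

\begin{lemma}\label{cover}{\bf (Covering)} A.s., for all $j,y,K$ and $J\subset(j,\infty)$,
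\[\Pq_{j,y}[U\text{ has a zero in }J\setminus D_K]\le C\sum_{r\in\D,\,r>K}\ \sum_{z:\,(z-r,z]\cap J\ne\emptyset}\frac{\chi_r(z)\,r^{\delta-1}}{(r+z-j+y)^\delta}.\]
\end{lemma}
\begin{proof}
Independently of $\om$, choose nested partitions of $\Z$ into intervals of lengths $r\in\D$, each partition being uniformly shifted. A given interval of length $r$ is used with probability $1/r$. The interval of length $r$ containing a given site is regular with probability $\PP[N\le r]\to1$. So a.s.\ there is a shortest regular one. It has $\chi_r=1$, and its length exceeds $K$ if the site is not in $D_K$. Sum (\ref{hit}) over these intervals and average over the partitions.
\end{proof}

For the rest of this section let $\delta>1$, and put
\[\Xi(x):=\sum_{r\in\D,\,r\ge2}\ \sum_{z\ge1}\frac{\chi_r(z)\,r^\ga}{(r+z+x)^\delta}.\]
For $L\ge1$ and integers $x,y\ge1$, $0\le j\le Lx$, we have
\begin{equation}\label{Xi}
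\Pq_{j,y}\Big[\si<\infty\text{ and }\Big(\si>j+x\text{ or }\sum_{k\ge j}V_k>x^2\Big)\Big]\le C(L)\,\Xi(x).
\end{equation}
For $\si>j+x$ this is Lemma \ref{cover} with $K=1$. Otherwise $V_k>x$ for some $k<j+x$, and we apply that lemma at the first such $k$.

We use the ergodic theorem in the following form, obtained by summation by parts. Let $\varphi(v)$ be $(1+v)^{-\delta}$ or $v^{-\delta}e^{-1/v}$. If $\xi$ is integrable, then a.s., for every $L$,
\begin{equation}\label{wet}
\frac1y\sum_{z>j}\xi(\theta^z\om)\,\varphi\Big(\frac{z-j}y\Big)\to\EE[\xi]\int_0^\infty\varphi(v)\,dv
\end{equation}
as $y\to\infty$, uniformly in $0\le j\le Ly$.

Under \MIX{\ga}, the variables $\zeta_K(z):=\sum_{r\in\D,\,r>K}\chi_r(z)r^\ga$ are integrable by (\ref{chi}) and Lemma \ref{mom}. Since $\Xi(x)\le\sum_{z\ge1}\zeta_1(z)(z+x)^{-\delta}$, in that case
\begin{equation}\label{UI}
(x^\ga\Xi(x))_{x\ge1}\ \text{ is a.s.\ bounded and uniformly integrable.}
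\end{equation}

Let $p_j(y):=\Pq_{j,y}[\si<\infty]$, $s_z:=1-p_z(1)$ and $\Lambda:=\EE[\Theta_0^-s_0]\le\infty$.

\begin{prop}\label{ext}{\bf (Extinction probability)}
Let $\delta>1$ and assume \MIX{\beta} for some $\beta>0$. Then $\Lambda>0$, and $s_0>0$ a.s.\ on $\Omega_+$. A.s., for every $L$,
\[\liminf_{y\to\infty}\min_{0\le j\le Ly}y^\ga p_j(y)\ge\Gamma(\ga)\Lambda.\]
Under \MIX{\ga} we have $\Lambda<\infty$, and a.s.\ $y^\ga p_j(y)\to\Gamma(\ga)\Lambda$ uniformly in $0\le j\le Ly$.
\end{prop}
\begin{proof}
Take $K=1$ and $J=(n,\infty)$ in Lemma \ref{cover}. The bound is the tail of a series with mean at most $C\sum_{r\in\D}\PP[N\ge r]<\infty$. So $U$ a.s.\ has finitely many zeros. Decomposing at the last one gives
\begin{equation}\label{last}
p_j(y)=\sum_{z>j}\Pq_{j,y}[U_z=0]\,s_z,\qquad y\ge1.
\end{equation}
Likewise, a.s.\ $\Pq_{0,0}[U_z=0]s_z>0$ for some $z\ge0$. Since $\Theta_z^-\ge\Theta_0^-\,\Pq_{0,0}[U_z=0]$ and $\PP[\Theta_0^->0]>0$, we get $\Lambda>0$. On $\Omega_+$ we also get $s_0\ge\Pq_{0,1}[V_z>0]s_z>0$.

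Fix $K$. The stationary variables
\[\I_{z\in D_K}\sup_{n\ge1,\,y\ge m}(n+y)^\delta\big|\Pq_{z-n,y}[U_z=0]-\Theta_z^-n^{-\delta}e^{-y/n}\big|\]
and $\I_{z\in D_K}\Theta^-_z$ are bounded by $CK^\delta$, by (\ref{hit}). The former tend to $0$ as $m\to\infty$, by (\ref{llt}). Hence (\ref{wet}) gives, uniformly in $0\le j\le Ly$,
\[y^\ga\sum_{z>j,\ z\in D_K}\Pq_{j,y}[U_z=0]\,s_z\to\Gamma(\ga)\,\EE[\Theta_0^-s_0,\ 0\in D_K].\]
Letting $K\to\infty$ proves the lower bound.

The remaining terms of (\ref{last}) add up to the probability that there is a last zero and it lies outside $D_K$. Under \MIX{\ga}, Lemma \ref{cover} and (\ref{wet}) bound this by $y^{-\ga}(C\EE[\zeta_K(0)]+o(1))$. The case $K=1$ shows that $\Lambda<\infty$. Letting $K\to\infty$ gives the upper bound.
\end{proof}

\section{Asymptotics of the branching process for $\delta\ne1$}\label{noncrit}
\begin{theorem}\label{bp}
Under the assumptions of Theorem \ref{main}(a) there is a finite $\Theta$, a.s.\ positive on $\Omega_+$, such that a.s.
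\[w(n)\Pq_{0,1}[n<\si<\infty]\to\Theta,\qquad w(n)\Pq_{0,1}\Big[n^2<2\sum_{k\ge0}V_k<\infty\Big]\to\kappa_\ga\Theta.\]
Under the assumptions of Theorem \ref{main}(b) both sequences are uniformly integrable.
\end{theorem}
The case $\delta=1$ is proved in the next section.

\begin{proof}[Proof for $\delta<1$]
Use system $(+)$, where $b=\ga$. Theorem \ref{yag} gives the first limit with $\Theta=h_0(1)$, and $\si<\infty$ a.s.

By (\ref{down}), after exceeding a large level $x$ the process survives $cx$ more steps with probability at least $1/2$. So (\ref{Nb}) gives
\begin{equation}\label{dom}
\Pq_{0,1}\Big[\sum_kV_k>x^2\Big]\le\Pq_{0,1}[\si>x]+\Pq_{0,1}\Big[\max_kV_k>x\Big]\le C(N/x)^\ga.
\end{equation}
Together with Lemma \ref{mom}, this proves uniform integrability under \MIX{\ga}.

Next we show that if $j_n/n\to s\ge0$ and $x_n/n\to x>0$, then under $\Pq_{j_n,x_n}$
\begin{equation}\label{area}
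\frac2{n^2}\sum_{k\ge j_n}V_k\Rightarrow\frac{x^2}{2\G_{\ga/2}}.
\end{equation}
By Lemma \ref{diff}(i), it suffices to show that the sum after the entrance time into $[0,\eta n]$ is negligible as $\eta\searrow0$. This time is $O(n)$ in probability. By Proposition \ref{gf} with $t=\eta n$, the probability of surviving $\la n$ further steps has upper limit at most $C(\eta/\la)^\ga$. By (P2), these steps contribute at most $C\la(\eta+\la)n^2$ in mean. Letting $\eta\searrow0$ and then $\la\searrow0$ proves (\ref{area}).

Now let $j=\lfloor sn\rfloor$ with $s>0$. By (\ref{llt}), the measures $n^\ga\Pq_{0,1}[V_j/j\in dv,V_j>0]$ converge weakly to $\Theta s^{-\ga}e^{-v}dv$. Hence for $u>0$,
\[n^\ga\Pq_{0,1}\Big[2\sum_{k\ge j}V_k>un^2\Big]\to\Theta s^{-\ga}\int_0^\infty e^{-v}P\Big[\G_{\ga/2}<\frac{s^2v^2}{2u}\Big]dv.\]
As $s\searrow0$, the right side tends to $u^{-\ga/2}\kappa_\ga\Theta$. The bound on the maximum in (\ref{dom}) gives
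\[n^\ga\Pq_{0,1}\Big[2\sum_{k<j}V_k>\la n^2\Big]\le C(Ns/\la)^\ga.\]
Take $u=1$ and $u=1-\la$, and let $s\searrow0$ and then $\la\searrow0$. This gives the second limit.
\end{proof}

\begin{proof}[Proof for $\delta>1$]
We show that $\Theta=\Lambda s_0/\ga$. Uniform integrability follows from (\ref{Xi}) and (\ref{UI}).

Let $\Phi_k$ be either $k$ or $(2\sum_{i\le k}V_i)^{1/2}$, and let $\tau_n:=\inf\{k:\Phi_k>n\}$. Let $Y$ solve (\ref{sde}) with $Y(0)=0$. Accordingly, let $\tau=1$ or define $\tau$ by $2\int_0^\tau Y=1$. By Lemma \ref{diff}(ii), $E[Y(\tau)^{-\ga}]$ equals $1/\Gamma(1+\ga)$ or $\kappa_\ga/\Gamma(1+\ga)$, respectively. So we must prove
\begin{equation}\label{goal}
n^\ga\Pq_{0,1}[\Phi_\si>n,\ \si<\infty]\to\Gamma(\ga)\Lambda s_0\,E[Y(\tau)^{-\ga}].
\end{equation}

The events $\{\tau_n<\si\}$ and $\{j<\si\}$ both decrease to $\{\si=\infty\}$. Apply Lemma \ref{diff}(ii) from a fixed time $j$ on $\{j<\si\}$, and then let $j\to\infty$. This shows that
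\begin{equation}\label{weak}
\Pq_{0,1}\big[(\tau_n,V_{\tau_n})/n\in\cdot\,,\ \tau_n<\si\big]\Rightarrow s_0\,P[(\tau,Y(\tau))\in\cdot\,].
\end{equation}
Let $\eta>0$, and let $L>1$ not be an atom of $\tau$. By the strong Markov property and Proposition \ref{ext},
\begin{multline*}
n^\ga\Pq_{0,1}[\tau_n<\si<\infty,\ \tau_n\le Ln,\ V_{\tau_n}\ge\eta n]\\
\to\Gamma(\ga)\Lambda s_0\,E[Y(\tau)^{-\ga},\ \tau\le L,\ Y(\tau)\ge\eta].
\end{multline*}
This gives the lower bound in (\ref{goal}).

For the upper bound fix $\la>0$ and consider $\{\Phi_\si>(1+\la)n,\ \si<\infty\}$. For large $n$ this event implies $\tau_n<\si$. By (\ref{Xi}), used at time $0$ and at time $\tau_n$, its part not covered by the last display has probability at most
\[C\,\Xi(\lfloor Ln\rfloor)+C(L,\la)\,\Xi(\lfloor\la n/2\rfloor)\,\Pq_{0,1}[\tau_n<\si,\ V_{\tau_n}<\eta n].\]
Multiply by $n^\ga$ and use (\ref{UI}) and (\ref{weak}). Letting $n\to\infty$, $\eta\searrow0$, $L\to\infty$ and $\la\searrow0$, in this order, proves (\ref{goal}).
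\end{proof}

\section{Asymptotics of the branching process for $\delta=1$}\label{crit}
Assume $\delta=1$ and \MIX{\log}, and keep the notation of Section \ref{zeros}. For a starting point $x\ge1$ put $u_n:=\Pq_{0,x}[\si>n]$ and $\mu_n:=u_n\ln n$.

\begin{lemma}\label{sq}
For all large $n\in\D$ and all $x\le n\ln n$ there is a random variable $\mathcal R_n\ge0$ with $\EE[\mathcal R_n]\le C/\ln n$ such that
\[|\mu_{n'}-\mu_n|\le C(\ln n)^{-1/4}\mu_n+\mathcal R_n\quad\text{for all }n'\in\D\cap(n,n^2].\]
\end{lemma}
\begin{proof}
\emph{Step 1: killing.} We claim that for some $c_1>0$ and all large $r$ the event
\[\mathcal K_m:=\{\om:\ \Pq_{m,r}[\si\le m+r]\ge c_1/\ln r\}\]
has probability $\bar v=\bar v(r)\ge1/2$. Let $J$ be the set of sites $z$ such that
\[\Pq_{z-i,0}[U_z=0]\le\frac Ki\quad(i\ge1),\qquad\Pq_{z-i,y}[U_z=0]\ge\frac1{Ki}\quad(i\ge K,\ y\le2i).\]
By Theorem \ref{yag}, $J$ has positive density if $K$ is large. Under $\Pq_{0,r}$, the expected number of zeros of $U$ in $J\cap(r/2,r]$ is at least $\#(J\cap(r/2,r])/(Kr)$. By the strong Markov property it is at most $CK\ln r\ \Pq_{0,r}[\si\le r]$. The ergodic theorem proves the claim.

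\emph{Step 2: a Green function.} Put $\ell:=\ln n$, choose $r\in\D$ with $\ln r\in[\sqrt\ell,\sqrt\ell+1)$, and let $t:=r\ell^{-1/4}$. Call a quantity \emph{negligible} if its $L^1(\PP)$-norm is $O(\ell^{-A})$ for every $A$. Let $v_m$ be the indicator of $\mathcal K_m\cap\{C_1\eps(t)\circ\theta^m\le1/\ell\}$, and put
\[d_Q(j):=\frac1Q\max_{I\subset[j-Q,j+Q]}\Big|\sum_{m\in I}(v_m-\bar v)\Big|,\qquad d(j):=\sum_{r^2\le Q\le n^2}d_Q(j)\le C\ell.\]
The event $\mathcal K_m$ depends only on the stacks in $(m,m+r]$. So by Lemmas \ref{mom} and \ref{mix}, $d_Q(j)$ is negligible, uniformly in $j$ and $Q\ge r^2$.

For $n\le j\le n'$ define
\[G_j(y):=\frac1t\sum_{m=j}^{n'}v_m\Eq_{j,y}[q_t^{U_m}]=(1+O(1/\ell))\sum_{m=j}^{n'}v_m\frac{q^y_{t+m-j}}{t+m-j},\]
where the equality is Proposition \ref{gf}. In particular $G_j(y)\le C\ell$. The terms with $m-j\le r^2$ contribute $O(\ln r)$. On each block $Q/2<m-j\le Q$, replacing $v_m$ by $\bar v$ costs $O(d_Q(j))$, by summation by parts. Thus
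\begin{equation}\label{green}
G_j(y)=\bar v\ln^+\frac{t+n'-j}{t+y}+O\big(\sqrt\ell+d(j)\big).
\end{equation}

\emph{Step 3: decomposition at $\si$.} Under $\Pq_{0,x}$, whose subscript we drop, the strong Markov property gives
\begin{equation}\label{dec}
\Eq[G_n(V_n),\si>n]=\Eq[G_\si(0),n<\si\le n']+\frac1t\sum_{m=n}^{n'}v_m\Eq[q_t^{V_m},\si>m].
\end{equation}
We evaluate the three terms up to negligible errors.

By (\ref{up}), (\ref{Ub}) and Lemma \ref{mom}, $\Pq[\si>n,V_n\notin[n/r,nr]]$ is negligible. So by (\ref{green}) the left side is $\bar vu_n\ln(n'/n)+O(\sqrt\ell\,u_n)$.

For the last term use $q_t^y\le\I_{y\le r}+e^{-r/(2t)}q_{2t}^y$. By (\ref{Ub}), the second summand contributes $O(\ell\exp(-\ell^{1/4}/2))$. By the definition of $\mathcal K_m$,
\[v_m\Pq[0<V_m\le r]\le C\ln r\ \Pq[m<\si\le m+r].\]
So the first summand contributes at most $C(r/t)u_n\ln r\le C\ell^{3/4}u_n$.

For the middle term we show that $\si$ avoids atypical sites. By Lemma \ref{cover} and (\ref{chi}), $\Pq[\si\in(n,n^2]\setminus D_r]$ has mean at most $C\ell\sum_{Q>r}\PP[N\ge Q]$, so it is negligible. For an interval $I\subset(0,\infty)$ of length $|I|\ge r$, a minimal cover of $I\cap D_r$ by regular intervals of length at most $r$ has total length at most $6|I|$. Hence (\ref{hit}) gives the deterministic bound
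\[\Pq[\si\in I\cap D_r]\le C|I|/\min I.\]
It follows that $\Pq[n'-n'/r<\si\le n']$ is negligible. Since $d_Q(j)\le2d_{2Q}(iQ)$ for $iQ<j\le(i+1)Q$, it also follows that
\[\Eq[d_Q(\si),\ \si\in(n,n^2]\cap D_r]\le C\sum_{0\le i\le n^2}\frac{d_{2Q}(iQ)}{i+1}.\]
So $\Eq[d(\si),n<\si\le n^2]$ is negligible. By (\ref{green}), the middle term is therefore $\bar v(u_n-u_{n'})\ln n'+O(\sqrt\ell\,u_n)$.

Substituting into (\ref{dec}) and dividing by $\bar v$ gives $\mu_{n'}-\mu_n=O(\ell^{3/4}u_n)$ up to a negligible error. Let $\mathcal R_n$ be the sum of the absolute errors over the $O(\ell)$ values of $n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bp} for $\delta=1$]
Apply Lemma \ref{sq} at $n_i:=n_0^{2^i}$, with $n_0\in\D$ large. Both $\sum_i(\ln n_i)^{-1/4}$ and $\sum_i\EE[\mathcal R_{n_i}]$ are finite. Hence $\mu_n$ converges a.s.\ along $\D$, and by monotonicity of $u_n$ along $\N$. Moreover $\sup_n\mu_n$ is integrable. Call the limit $\Theta_x$ and put $\Theta:=\Theta_1$. In particular $\si<\infty$ a.s.

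For $n_0$ large and $x=\lfloor n_0\ln n_0\rfloor$, (\ref{down}) gives $u_{n_0}\ge1/2$. Then
\[\EE[\Theta_x]\ge\tfrac14\ln n_0-\sum_i\EE[\mathcal R_{n_i}]>0.\]
By ergodicity, $\Theta_x\circ\theta^k>0$ for infinitely many $k\ge1$. On $\Omega_+$, $V_k$ is unbounded for all large $k$ by (P3). So $\Theta\ge\Pq_{0,1}[V_k\ge x]\,\Theta_x\circ\theta^k>0$ for a suitable $k$.

It remains to treat the total progeny, starting from $V_0=1$. By (\ref{up}),
\[\Pq_{0,1}\Big[\sum_kV_k>n^2\ln n\Big]\le u_n+Cn^{-1/3}.\]
This gives the upper bound and uniform integrability.

For the lower bound let $\eta\in(0,1)$ and $y=\lfloor n^{1-\eta}\rfloor$. By Lemma \ref{mom} and Borel--Cantelli, a.s.\ $N_n\le y$ for all large $n\in\D$. Then $\Pq_{0,1}[0<V_n<y]\le Cn^{-\eta}$ by (\ref{Ub}). Inside $[y/2,2y]$ the steps of $V$ have bounded mean and variance $O(y)$. By Doob's inequality and monotonicity, $V$ started at or above $y$ stays above $y/2$ for $\lfloor y^{1-\eta}\rfloor$ steps with probability $1-O(y^{-\eta})$. Hence along $\D$,
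\[\Pq_{0,1}\Big[\sum_kV_k>y^{2-\eta}/4\Big]\ge u_n-o(1/\ln n).\]
Use monotonicity and let $\eta\searrow0$. Since $\kappa_0=1$, this finishes the proof.
\end{proof}

\section{Proof of the main result}\label{proof}
\begin{proof}[Proof of Theorem \ref{main}]
The statements about (\ref{depth}) and (\ref{dur}) follow from Theorem \ref{bp} and (\ref{code}). The first step of the walk gives
\begin{equation}\label{first}
P_{0,\om}[n<R<\infty]=\om(0,1)P_{1,\om}[n\le T_0<\infty]+\hat\om(0,1)P_{1,\hat\om}[n\le T_0<\infty].
\end{equation}
The law of $\hat\om$ has parameter $-\delta$ and the same mixing coefficients. This settles $\delta=0$.

For $\delta>0$ let $\hat N$ be the scale $N$ of system $(+)$ in $\hat\om$. By (\ref{dom}),
\begin{equation}\label{left}
P_{1,\hat\om}[n\le T_0<\infty]\le C\big(1\wedge(\hat N/\sqrt n)\big)^{1+\delta}.
\end{equation}
Since $1+\delta>\ga$, the product of this with $w(\sqrt n)$ tends to $0$ a.s. The product is also at most $Cw(\hat N)$, which is integrable under the assumptions of (b) by Lemma \ref{mom}.
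\end{proof}

\begin{proof}[Proof of Corollary \ref{st}]
By reflection assume $\delta\ge0$. If $\delta\le3$ then $\ga\le2$ and Theorem \ref{main} applies. For cookies in $(0,1)$ the limit in (\ref{ret}) is positive, so the tail of $R$ is not summable.

If $\delta>3$ then $\ga>2$. Inequality (\ref{Xi}) needs only \MIX{0}. Together with (\ref{code}) and (\ref{chi}) it gives
\begin{align*}
E_1[T_0,T_0<\infty]&\le C+C\sum_{x\ge1}x\,\EE[\Xi(x)]\\
&\le C+C\sum_{r\in\D}\PP[N\ge r]\sum_{x\ge1}x\Big(\frac r{r+x}\Big)^\ga\le C\,\EE[N^2].
\end{align*}
The sum of (\ref{left}) over $n$ is at most $C\hat N^2$. Now use (\ref{first}) and Lemma \ref{mom}.
\end{proof}

\section{Optimality of the mixing conditions}\label{ex}
\begin{proof}[Proof of Theorem \ref{opt}]
In this proof $r$ ranges over $\D$. The hypothesis says that $\sum_rr^\beta a(r)=\infty$. This persists if $a(n)$ is replaced by $a(n)\wedge n^{-\beta}$, which we do. Put $\pi_r:=(a(r)-a(2r))/(2r)$. Then $\sum_rr\pi_r\le1/2$, and
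\begin{equation}\label{div}
\sum_rr^{1+\beta}\pi_r=\infty\quad\text{if }\beta>0.
\end{equation}
Declare each interval $(z,z+r]$ \emph{present} independently with probability $\pi_r$. A site is \emph{covered} if it lies in a present interval. This has probability $\varrho\in(0,1/2]$.

Given $d$, define $d'$ by $\varrho d+(1-\varrho)d'=\delta$ and take $M>2(|d|+|d'|)$. Put $M$ cookies $\frac12+\frac d{2M}$ on each covered site and $M$ cookies $\frac12+\frac{d'}{2M}$ on every other site. This environment is a factor of an i.i.d.\ sequence, hence ergodic. The probability that some present interval contains both $0$ and $n$ is at most $a(n)/2$. So $\al(n)\le a(n)$. In particular, \MIX{\beta/2} holds if $\beta>0$.

We use two facts. First, $S_z(x)$ is stochastically increasing in the cookies. Second, in the constant environment with $M$ equal cookies of total drift $2$,
\begin{equation}\label{two}
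\liminf_{r\to\infty}\Pq_{0,1}[V_r\ge r]>0,
\end{equation}
by Proposition \ref{ext} and (\ref{weak}).

(i) Take $d\in(\delta,1)$, so that $d'<d$, and use system $(+)$. Comparison with the constant environment of drift $d$ and Lemma \ref{crude} give $\Delta_2(Q)\le CQ^{-\eta}$ for all $\om$ and some $\eta>0$. Let $I_k$ indicate that $k$ is covered. By (\ref{ratio}) with a fixed large $t$,
\[n^\ga\Pq_{0,1}[\si>n]\le Cn^\ga\Pi_n\le C\exp\Big((d-d')\sum_{k=1}^n\frac{I_k-\varrho}k\Big).\]

Let $I_k'$ indicate that $k$ lies in a present interval of length at most $k$. Since $\sum_rr\pi_r<\infty$, a.s.\ only finitely many present intervals $(z,z+r]$ meet $[1,r]$. So $I_k=I_k'$ for all large $k$. By the Efron--Stein inequality,
\[\mathrm{Var}\Big(\sum_{k=1}^n\frac{I'_k}k\Big)\le\sum_r\pi_r\sum_{z\ge0}\Big(\frac r{r\vee z}\Big)^2\le C.\]
On the other hand $\varrho-\EE[I_k']\ge c\,a(2k)$, and $\sum_ka(2k)/k=\infty$. So the exponent tends to $-\infty$ in probability.

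(ii) Take $d=2$ and use system $(+)$. By (\ref{harm}), $\Theta\ge\Pq_{0,1}[V_r\ge r]\,h_r(r)$. The event that all of $(0,r]$ is covered has probability at least $c\,a(2r)$. The event $\{h_r(r)\ge r^\ga/(2\Gamma(1+\ga))\}$ has probability tending to $1$. Both are increasing in the set of present intervals.

Harris' inequality and (\ref{two}) give $\PP[\Theta\ge cr^\ga]\ge c\,a(2r)$ for large $r$. Hence $\EE[\Theta]=\infty$, and Fatou's lemma applies.

(iii) Take $d=-2$ and use system $(-)$. Recall that $A_k\ge F_{1-k}$. If the interval $(-r,0]$ is present, then (\ref{two}) and (\ref{harm}) give $\Theta_0^-\ge c\,h_r(r)$ for large $r$. The presence of this interval is independent of $(h_r(r),s_0)$, which depends only on the stacks outside it. Also $s_0>0$ a.s.

Hence $\PP[\Theta_0^-s_0\ge cr^\delta]\ge\pi_r/2$ for large $r$, and $\Lambda=\infty$ by (\ref{div}). By (\ref{weak}), whose proof uses no mixing, $\Pq_{0,1}[n\le V_n\le2n]$ has a positive limit. The lower bound in Proposition \ref{ext} now gives the claim.

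(iv) Take $d=0$. With probability at least $r\pi_{2r}/2$, one of the intervals $(z,z+2r]$, $r\le z<2r$, is present. This event is independent of the stacks in $(0,r]$, and on it all coins in $(2r,3r]$ are fair.

We have $s_0>0$ by Proposition \ref{ext}. So Lemma \ref{diff}(ii), used as for (\ref{weak}), shows that $\{\sum_{k\le r}V_k>r^2,\ V_r\le r\}$ has averaged probability at least $c$ for large $r$. Given this event, $V_{2r}\le Cr$ with probability at least $1/2$ in any environment, by (\ref{up}). With fair coins the process then dies by time $3r$ with probability at least $q_{r+1}^{Cr}\ge c$. Thus $P_1[r^2<T_0<\infty]\ge cr\pi_{2r}$. The claim follows from (\ref{div}) and (\ref{first}).
\end{proof}

\section{Appendix: Auxiliary results}
The first lemma is a maximal inequality of a standard type, cf.\ \cite{PUW07}. It does not depend on the rest of the paper.

\begin{lemma}\label{mix}
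Let $\xi_k=\xi_0\circ\theta^k$ be centered with $|\xi_0|\le1$, where $\xi_0$ depends only on the stacks in $[0,l]$, $l\ge1$. For an integer $n\ge l^2$ put $\xi^*:=n^{-1}\max_{I\subset[-n,n]}|\sum_{k\in I}\xi_k|$, the maximum being over intervals. Then, for $p\ge2$,
\begin{align*}
\EE[\xi^*]&\le C\big(n^{-1/4}+\al(\sqrt n)\big),\\
\|\xi^*\|_p&\le C(p)\Big(n^{-1/4}+\sum_{r\in\D,\,r\le n}(r/n)^{1/2}\al(r)^{1/p}\Big).
\end{align*}
\end{lemma}
For system $(-)$ the lemma is applied to the reflected environment.
\begin{proof}
Let $\F_k$ be generated by the stacks at sites $\le k+l$. For $r\in\D$ put $\xi_k^r:=\EE[\xi_k\mid\F_{r(\lfloor k/r\rfloor-1)}]$. Variables bounded by $1$ and separated by a distance $m$ have covariance at most $4\al(m)$. Hence $\EE[|\xi_k^r|^p]\le\EE[|\xi_k^r|]\le\al'_r$, where $\al_r':=1$ for $r\le2l$ and $\al'_r:=4\al(r/2)$ otherwise.

The sums of $\xi^r_k-\xi_k^{2r}$ over the blocks $[2ri,2r(i+1))$ are martingale differences for $(\F_{2ri})_i$. The corresponding sums of absolute values have $L^p$-norm at most $4r(\al'_r)^{1/p}$. Every interval consists of full blocks and at most two partial ones. Use the inequalities of Burkholder and Doob for the full blocks. For the partial ones, bound the maximum by the $\ell^p$-norm over blocks. For $r\le4n$ this gives
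\[\Big\|\max_{I\subset[-n,n]}\Big|\sum_{k\in I}(\xi_k^r-\xi_k^{2r})\Big|\Big\|_p\le C(p)\sqrt{nr}\,(\al_r')^{1/p}.\]
Similarly, the martingale differences $\xi_k-\xi_k^1$ contribute at most $C(p)\sqrt n$.

Telescope up to a scale $r_*\in\D$ and bound the remainder by $\sum_{|k|\le n}|\xi_k^{r_*}|$. Taking $r_*\in(2\sqrt n,4\sqrt n]$ gives the first inequality. Taking $r_*\in(n/2,n]$ gives the second.
\end{proof}

The second lemma is a quenched version of the diffusion approximation \cite[Prop.~3.2]{KZ14}. It needs no mixing and uses only the first claim of Lemma \ref{crude}. It concerns the equation
\begin{equation}\label{sde}
dY(t)=\delta\,dt+\sqrt{2Y^+(t)}\,d\mathcal B(t),
\end{equation}
where $\mathcal B$ is a Brownian motion. This equation is well posed for every initial law, see \cite[Section 3]{KZ14}.

\begin{lemma}\label{diff}
The following holds for a.e.\ $\om$.

{\rm(i)} Let $\delta<1$, $j_n/n\to s\ge0$ and $x_n/n\to x>\eta>0$. Under $\Pq_{j_n,x_n}$, the process $V_{j_n+\lfloor n\cdot\rfloor}/n$ stopped on entering $[0,\eta]$ converges in law to $Y$ started at $x$ and stopped at $\eta$. So do the stopping time and the integral up to it. Twice the integral of $Y$ up to its first zero has the law of $x^2/(2\G_{\ga/2})$.

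{\rm(ii)} Let $\delta>1$ and fix $j,y$. Under $\Pq_{j,y}$, the process $U_{j+\lfloor n\cdot\rfloor}/n$ converges in law to $Y$ started at $0$. Here $Y(1)$ has the law of $\G_\delta$. If $\tau$ is defined by $2\int_0^\tau Y=1$, then $Y(\tau)^2$ has the law of $2\G_{1+\ga/2}$.
\end{lemma}
\begin{proof}
We use the martingale criterion \cite[Ch.~7, Th.~4.1]{EK86}. Up to the exit from any compact set, it requires that the compensator of the rescaled chain approach $\delta t$, that its predictable variation approach twice the integral of its positive part, and that the largest jumps of these processes vanish in $L^2$.

For (i) consider, as in \cite{KZ14}, the chain whose $k$-th increment from state $z$ is $S_k(z\vee M)-z\vee M$. It agrees with $V$ until it drops below $M$. Its increments have mean $\delta_k$, variance $2z^++O(1)$ and fourth moment $O(1+z^2)$. So the requirements follow from the ergodic theorem for $(\delta_k)$. The three stopped functionals are a.s.\ continuous at $Y$ by \cite[Lemma 3.3]{KZ14}.

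For (ii), the increments of $U$ obey the same estimates, except for a bounded change of the mean when $U<M$. For $k\ge j+r$ we have $\Pq_{j,y}[U_k<M]\le f_0(r)\circ\theta^k$, with $f_0$ taken in system $(-)$. By Lemma \ref{crude} and the ergodic theorem, the expected time spent below $M$ up to time $Ln$ is $o(n)$. So the criterion applies again.

Finally, $2Y$ is a squared Bessel process of dimension $2\delta$. By It\^o's formula, $Y^2$ run with the clock $2\int Y\,dt$ is one of dimension $1+\delta$. (In case (i) both statements hold up to the first zero.) A squared Bessel process of dimension $d>0$ started at $0$ has the law of $2\G_{d/2}$ at time $1$ \cite[Ch.~XI]{RY99}. For $d<2$ and starting point $x^2$, its hitting time of $0$ has the law of $x^2/(2\G_{1-d/2})$. See \cite[(15)]{GY03} and, for negative $d$, the Appendix of \cite{KZ14} and the reference there.
\end{proof}

\begin{thebibliography}{MPV06}
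\bibitem[ABO16]{ABO16} G. Amir, N. Berger, T. Orenshtein. Zero-one law for directional transience of one dimensional excited random walks. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 52 (2016).
\bibitem[BS08a]{BS08a} A.-L. Basdevant, A. Singh. On the speed of a cookie random walk. \emph{Probab. Theory Related Fields} 141 (2008).
\bibitem[BS08b]{BS08b} A.-L. Basdevant, A. Singh. Rate of growth of a transient cookie random walk. \emph{Electron. J. Probab.} 13 (2008).
\bibitem[Ber87]{Ber87} H. Berbee. Convergence rates in the strong law for bounded mixing sequences. \emph{Probab. Theory Related Fields} 74 (1987).
\bibitem[DKW]{DKW} D. Denisov, D. Korshunov, V. Wachtel. At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592.
\bibitem[DK15]{DK15} D. Dolgopyat, E. Kosygina. Excursions and occupation times of critical excited random walks. \emph{ALEA} 12 (2015).
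\bibitem[EK86]{EK86} S. Ethier, T. Kurtz. \emph{Markov Processes}. Wiley, 1986.
\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem[GY03]{GY03} A. G\"oing-Jaeschke, M. Yor. A survey and some generalizations of Bessel processes. \emph{Bernoulli} 9 (2003).
\bibitem[KP17]{KP17} E. Kosygina, J. Peterson. Excited random walks with Markovian cookie stacks. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 53 (2017).
\bibitem[KZ08]{KZ08} E. Kosygina, M. Zerner. Positively and negatively excited random walks on integers, with branching processes. \emph{Electron. J. Probab.} 13 (2008).
\bibitem[KZ13]{KZ13} E. Kosygina, M. Zerner. Excited random walks: results, methods, open problems. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013).
\bibitem[KZ14]{KZ14} E. Kosygina, M. Zerner. Excursions of excited random walks on integers. \emph{Electron. J. Probab.} 19 (2014). arXiv:1307.6830.
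\bibitem[MPV06]{MPV06} T. Mountford, L. Pimentel, G. Valle. On the speed of the one-dimensional excited random walk in the transient regime. \emph{ALEA} 2 (2006).
\bibitem[PUW07]{PUW07} M. Peligrad, S. Utev, W. B. Wu. A maximal $L_p$-inequality for stationary sequences and its applications. \emph{Proc. Amer. Math. Soc.} 135 (2007).
\bibitem[Pet15]{Pet15} J. Peterson. Strong transience of one-dimensional random walk in a random environment. arXiv:1506.03048.
\bibitem[RY99]{RY99} D. Revuz, M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem[Sie76]{Sie76} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976).
\bibitem[Tra18]{Tra18} N. Travers. Excited random walk in a Markovian environment. \emph{Electron. J. Probab.} 23 (2018), no.~43.
\end{thebibliography}
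\end{document}
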